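# Gauge theories with tensor matter on Ω-backgrounds from cubic non commutative Seiberg–Witten curves

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive the non commutative Seiberg–Witten curves of the $\mathcal N=2$ $SU(N)$ gauge theories with one symmetric or antisymmetric hypermultiplet and any allowed number of flavors. We reduce the instanton integral to a sum over Young diagrams times an integral over instanton pairs, and prove a three-term Dyson–Schwinger identity for arbitrary $\epsilon_1,\epsilon_2$. It follows that the limit $\epsilon_1\to0$ exists at every instanton number and is governed by an explicit third-order difference equation. Its periods give the prepotential and the chiral correlators exactly in $\epsilon_2$, as convergent instanton series.

## 1 Introduction and Summary

The Seiberg–Witten (SW) curve of an $\mathcal N=2$ gauge theory [1] can be extracted from the instanton partition function $Z(\epsilon_1,\epsilon_2,q)$ by switching off the Ω-background [2,3]. If $\epsilon_2=\epsilon$ is kept finite [4], the curve becomes a difference equation. Poghossian found this equation for $SU(N)$ with fundamental matter [5]. Fucito, Morales, Poghossian and Ricci Pacifici identified it with the SW curve written in non commuting variables, $[\hat z,\hat x]=\epsilon$, and gave evidence that the same holds for adjoint matter [6].

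The adjoint case has since been settled [8,9], and the construction has been extended to unitary quivers [7,8]. Nekrasov's $qq$-characters [10] lift these equations to identities at finite $\epsilon_1$, and versions for orthogonal and symplectic groups are given in [11,12]. Third-order difference equations have recently been proposed, and checked to low orders, for some six-dimensional theories [13].

Two further representations of $SU(N)$ are allowed for arbitrarily large $N$: the symmetric and the antisymmetric tensor. Their curves are cubic. They were obtained from branes in [14], and from a saddle point analysis at $\epsilon_1=\epsilon_2=0$ by Shadchin [15] and by Cai, Chen and Zhang [16]. To our knowledge, neither an $\epsilon$-exact curve nor a $qq$-character has been derived for these theories. The method of [5,6] does not apply, because it looks for a dominant Young diagram. With tensor matter the instanton integral has additional poles, and the Young diagram sum alone has unphysical singularities in the tensor mass.

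In this paper we solve both theories. Let $M(x)=\prod_{a=1}^{N_f}(x-m_a)$, and absorb the tensor mass in a common shift of the Coulomb parameters $a_u$. The non commutative curve is

$$
\boxed{\Big[1-\mathcal X(\hat x)\,e^{-\hat z}-\nu(\hat x)\,\mathcal X(\epsilon-\hat x)\,e^{-2\hat z}+\nu(\hat x)\,\nu(\hat x-\epsilon)\,\nu(2\epsilon-\hat x)\,e^{-3\hat z}\Big]\Psi=0}
\tag{1.1}
$$

For the antisymmetric tensor, with $N_f\le N+2$,

$$
\nu(x)=\frac{q\,M(x-\frac\epsilon2)}{(2x-\epsilon)(2x-2\epsilon)},\qquad
\mathcal X(x)=T(x)-\frac q{2\epsilon}\left[\frac{M(\frac\epsilon2)}{x-\epsilon}-\frac{M(0)}{x+\frac\epsilon2}\right].
\tag{1.2}
$$

For the symmetric tensor, with $N_f\le N-2$,

$$
\nu(x)=q\,M(x-\tfrac\epsilon2)(2x-\epsilon)(2x-2\epsilon),\qquad \mathcal X(x)=T(x).
\tag{1.3}
$$

In both cases $T$ is a polynomial of degree $N$. We prove the following statements to all orders in $q$, for generic $a_u$.

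1. For arbitrary $\epsilon_1,\epsilon_2$ the theory obeys the Dyson–Schwinger identity (3.1)–(3.3).
2. The limit $\mathcal F=-\lim_{\epsilon_1\to0}\epsilon_1\epsilon_2\ln Z$ exists.
3. Equation (1.1) and the periods of $x\,d\ln[\Psi(x)/\Psi(x-\epsilon)]$ determine $T$, $\mathcal F$ and all chiral correlators.
4. Each coefficient of $\mathcal F$ is a polynomial in the tensor mass, and the series has a non-zero radius of convergence.

Together with [5,6,8,9], this covers every asymptotically free or conformal $SU(N)$ theory with flavors and at most one two-index hypermultiplet. We do not treat theories with two tensors.

Our input is the instanton integral, with the contour specified in section 2. No saddle point assumption is made. The cancellation of poles between neighbouring Young diagrams is Nekrasov's argument [10], and the view of a tensor as a folded $A_2$ quiver comes from [14–16]. The new steps are the treatment of the additional poles and the inductive proof that the limit exists.

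Section 2 evaluates the instanton integral. Section 3 proves the Dyson–Schwinger identity and takes the limit. Sections 4 and 5 give the curves for antisymmetric and symmetric matter. Appendix A deals with the integrals over pairs, Appendix B with convergence, and Appendix C contains tests.

## 2 Instanton partition functions

We take $\operatorname{Im}\epsilon_{1,2}>0$ and set

$$
h=\frac{\epsilon_1+\epsilon_2}2,\qquad \sigma=\epsilon_1\epsilon_2,\qquad \kappa=\frac{2h}\sigma,\qquad P(x)=\prod_{u=1}^N(x-a_u),
$$

$$
S(x)=1+\frac{\sigma}{x^2-h^2},\qquad
K(x)=\frac1{S(x+h)S(x-h)}=\frac{x^2(x^2-4h^2)}{(x^2-\epsilon_1^2)(x^2-\epsilon_2^2)}.
\tag{2.1}
$$

The function $S$ is even, has residues $\pm1/\kappa$ at $x=\pm h$, and satisfies

$$
S(x-h)=\frac{(x-\epsilon_1)(x-\epsilon_2)}{x(x-2h)}.
$$

### $SU(N)$ plus a tensor hypermultiplet

The instanton partition function is [15,17]

$$
Z=\sum_{k\ge0}\frac{\kappa^k}{k!}\int\prod_{I=1}^k\frac{d\phi_I}{2\pi i}\,
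\frac{\mu(\phi_I)\,P(h-\phi_I)}{P(\phi_I+h)P(\phi_I-h)}
\prod_{I<J}K(\phi_I-\phi_J)\,S(\phi_I+\phi_J-h),
\tag{2.2}
$$

with

$$
\mu_{\rm anti}(\phi)=\frac{qM(\phi)}{4\phi(\phi-h)},\qquad
\mu_{\rm sym}(\phi)=qM(\phi)(2\phi-\epsilon_1)(2\phi-\epsilon_2).
\tag{2.3}
$$

The tensor mass $m$ enters through $a_u=\hat a_u+m/2$, with $\sum_u\hat a_u=0$. Our $\phi_I$ are those of [6] shifted by $h$.

The symmetric case follows from the antisymmetric one by a special choice of four extra flavors [15,20]:

$$
M(\phi)\to4\phi(\phi-h)(2\phi-\epsilon_1)(2\phi-\epsilon_2)\,M(\phi).
\tag{2.4}
$$

Until section 5 we therefore take $\mu=\mu_{\rm anti}$. We allow $M$ to be any polynomial of degree $N_f\le N+2$ whose coefficients are polynomial in $\epsilon_{1,2}$.

### The contour

The Jeffrey–Kirwan rule [18] places the poles in $\phi_I$ as follows:

$$
\text{above the contour: }\ a_u+h,\ \ \phi_J+\epsilon_{1,2},\ \ -\phi_J,\ \ 0;
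$$

$$
\text{below the contour: }\ a_u-h,\ \ \phi_J-\epsilon_{1,2},\ \ 2h-\phi_J,\ \ h.
$$

Following [18], we implement this by replacing $h$ in the denominators of $\mu$ and $S(\phi_I+\phi_J-h)$ by an independent parameter $h'$ with $\operatorname{Im}h'<0$. We make the same replacement in the numerator of $K$, which moves no pole. For real $a_u$ the contours are then straight lines just below the real axis, and at the end we continue to $h'=h$. This specifies the integral also where more than $k$ poles meet. It converges absolutely for $N_f\le N$.

Start with all contours at $\operatorname{Im}\phi=-\delta$, with $\delta$ small, and move them one after the other to $\operatorname{Im}\phi=3\delta$. The contour of $\phi_I$ crosses the pole at $0$, and the poles at $-\phi_J$ for those $J$ not yet moved. A residue of the first kind freezes an instanton at the origin. A residue of the second kind creates a pair at $(t,-t)$.

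Let $\tau$ be the position of a frozen or paired instanton. Another instanton at $\phi=\tau+s$ sees it through $K(s)$, and sees its partner $-\tau$ through the tensor factor. The product is

$$
\frac{s(s+2h')}{(s+\epsilon_1)(s+\epsilon_2)}\ \xrightarrow{\ h'=h\ }\ \frac1{S(\tau-h-\phi)}.
\tag{2.5}
$$

This has poles only below the contour of $\phi$, and for $\tau=0$ it cancels the pole of $\mu(\phi)$ at the origin. Within a pair, the factors $P(h\pm t)$ cancel and

$$
\mu(t)\mu(-t)K(2t)=\frac{q^2M(t)M(-t)}{(4t^2-\epsilon_1^2)(4t^2-\epsilon_2^2)}.
$$

Hence $t$ can be moved to the real axis and no further residues arise. Each collection of disjoint pairs, with at most one frozen instanton, occurs exactly once.

We can now raise the remaining contours, together with the $a_u$, to $\operatorname{Im}a_u>R\gg|\epsilon_1|+|\epsilon_2|$, and set $h'=h$. All remaining tensor poles lie below these contours, so the standard evaluation [2,10] applies. The unpaired instantons sit at

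$$
\phi_\square=a_u+h+(i-1)\epsilon_1+(j-1)\epsilon_2,
$$

where $\square$ runs over the boxes of an $N$-tuple of Young diagrams $\lambda$. Let $z_\lambda$ be the corresponding contribution to (2.2) with no other instantons present, and put

$$
Y_\lambda(x)=P(x)\prod_{\square\in\lambda}S(x-\phi_\square),\qquad
\omega(t)=\frac{qM(t)}{Y_\lambda(t-h)}.
$$

The result is

$$
\boxed{Z=\sum_\lambda z_\lambda\,[1]_\lambda}
\tag{2.6}
$$

where

$$
[\mathcal O]_\lambda=\sum_{\chi=0}^1\sum_{n\ge0}\frac1{n!}\Big(\!-\frac{\omega(0)}{2\sigma}\Big)^{\chi}\Big(\!-\frac\kappa2\Big)^n\!
\int_{\mathbb R^n}\prod_{j=1}^n\frac{dt_j}{2\pi i}\frac{\omega(t_j)\omega(-t_j)K(t_j)^\chi}{(4t_j^2-\epsilon_1^2)(4t_j^2-\epsilon_2^2)}
\prod_{i<j}K(t_i-t_j)K(t_i+t_j)\;\mathcal O .
\tag{2.7}
$$

Here $\chi$ counts the frozen instantons. The measure has the form of the $O(2n+\chi)$ integrals for symplectic instantons [17,21]. For $\epsilon_1+\epsilon_2=0$ the additional poles were studied in [19,20].

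For $N_f=N+1$ and $N+2$, (2.2) needs a convention at infinity, and we take (2.6) as the definition. The integrals (2.7) converge for $N_f\le N+1$, and the conformal case is defined in Appendix A. At each order in $q$ all averages below are rational functions of the parameters, so our results extend to generic complex $a_u$.

The chiral correlators are generated by $\det(x-\Phi)$, which on an instanton configuration equals

$$
Y(x)=Y_\lambda(x)\Delta(x),\qquad \Delta(x)=S(x)^\chi\prod_jS(x-t_j)S(x+t_j)=\Delta(-x).
\tag{2.8}
$$

We write $\langle\mathcal O\rangle=Z^{-1}\sum_\lambda z_\lambda[\mathcal O]_\lambda$. Since the $t_j$ are real, $\langle Y(x)\rangle$ is given by different rational functions in the lower and upper half planes. The correlators $\langle\operatorname{tr}\Phi^J\rangle$ are the coefficients of $\langle\partial_x\ln Y\rangle$ at $x\to-i\infty$.

We need two standard facts [10]. First, the only zeros of $Y_\lambda$ are at $\phi_\square-h$ for the addable boxes, and its only poles are at $\phi_\square+h$ for the removable boxes. For generic parameters they are simple. Second, adding a box multiplies the vector multiplet weight by $\kappa\operatorname{Res}_{\phi_\square}1/[Y_\lambda(\phi+h)Y_\lambda(\phi-h)]$.

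Consequently the full weight of a configuration is multiplied by

$$
\kappa\operatorname*{Res}_{\phi=\phi_\square}\frac{\mu(\phi)Y(h-\phi)}{Y(\phi+h)Y(\phi-h)}
\tag{2.9}
$$

when a box is added. By (2.7), adding a pair or a frozen instanton multiplies it by

$$
-\frac\kappa2\,\frac{\omega(t)\omega(-t)}{(4t^2-\epsilon_1^2)(4t^2-\epsilon_2^2)\,\Delta(t+h)\Delta(t-h)}
\qquad\text{or}\qquad -\frac{\omega(0)}{2\sigma\,\Delta(h)}.
\tag{2.10}
$$

## 3 Dyson–Schwinger analysis

Let $\beta(x)=\mu(x-h)\mu(h-x)/S(2x-3h)$, and define

$$
\mathcal X(x)=\Big\langle Y(x)-\mu(x-h)\frac{Y(2h-x)}{Y(x-2h)}+\beta(x)\frac{Y(x)}{Y(x-2h)Y(-x)}\Big\rangle,\qquad \operatorname{Im}x<-\operatorname{Im}h,
\tag{3.1}
$$

$$
\mathcal X(x)=\Big\langle Y(x)-\mu(x-h)\frac{Y(2h-x)}{Y(x-2h)}+\frac{\beta(-x)}{Y(-x-2h)}\Big\rangle,\qquad \operatorname{Im}x>\operatorname{Im}h.
\tag{3.2}
$$

We will prove that both expressions equal

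$$
\boxed{\mathcal X(x)=T(x)-\frac q{4h}\left[\frac{M(h)}{x-2h}-\frac{M(0)}{x+h}\right]}
\tag{3.3}
$$

with $T$ a polynomial of degree $N$.

### 3.1 The paired instantons

Fix $\lambda$, and write $[\ ]_0$ and $[\ ]_1$ for the terms of (2.7) with $\chi=0$ and $\chi=1$. Define

$$
B(x)=\frac{\omega(x-h)\,\omega(h-x)}{4x(x-h)(2x-2h-\epsilon_1)(2x-2h-\epsilon_2)\,\Delta(x-2h)},\qquad b(x)=[B(x)].
\tag{3.4}
$$

The zeros of $\Delta(x-2h)$ lie on the lines $\operatorname{Im}x=\operatorname{Im}(h+\epsilon_{1,2})$. So for $-R/2<\operatorname{Im}x\le\operatorname{Im}h$ the only singularities of $b$ are simple poles at $0$ and $h$. Since $1/\Delta(h)$ vanishes for $\chi=1$, (2.10) gives

$$
\operatorname*{Res}_{x=h}b=\frac{\omega(0)^2}{4h\sigma}\Big[\frac1{\Delta(h)}\Big]_0=-\frac{\omega(0)}{2h}[1]_1 .
\tag{3.5}
$$

Expand the even function $\Delta$ in partial fractions:

$$
\Delta(x)=1+\frac1\kappa\sum_\tau\Delta_\tau(\tau+h)\,\frac{2(\tau+h)}{x^2-(\tau+h)^2},\qquad \Delta_\tau(x)=\frac{\Delta(x)}{S(x-\tau)}.
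$$

Here $\tau$ runs over the $\pm t_j$, and over $0$ if $\chi=1$.

For $\tau=\pm t_j$, the coefficient $\Delta_\tau(\tau+h)$ is $S(2\tau+h)$ times the value of $\Delta(\tau+h)$ on the other instantons. Multiplying by $1/\kappa$ and by the weight (2.10) of the pair gives $-\frac12B(\tau+h)$, evaluated on the other instantons. This has a simple pole at $\tau=0$, so we remove a small symmetric interval from each $t_j$ integral and let it shrink.

For $\tau=0$, the coefficient cancels the factor $1/\Delta(h)$ in (2.10). Altogether,

$$
[\Delta(x)]=[1]-\frac{\omega(0)\,[1]_0}{2(x^2-h^2)}-{\rm P.V.}\!\int_{\mathbb R+h}\frac{d\xi}{2\pi i}\frac{2\xi\,b(\xi)}{x^2-\xi^2}.
$$

Move the contour down to a horizontal line $\Gamma$ with $0<\operatorname{Im}\xi<\operatorname{Im}h$. By (3.5), the half residue at $\xi=h$ completes $[1]_0$ to $[1]$. Thus, for $|\operatorname{Im}x|>\operatorname{Im}h$,

$$
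[\Delta(x)]=[1]\left(1-\frac{\omega(0)}{2(x^2-h^2)}\right)-\int_\Gamma\frac{d\xi}{2\pi i}\frac{2\xi\,b(\xi)}{x^2-\xi^2}.
\tag{3.6}
$$

Now let $\Xi_\lambda(x)=[\Delta(x)+B(x)]$ for $\operatorname{Im}x<-\operatorname{Im}h$, and continue it upwards. The pole $\xi=-x$ crosses $\Gamma$ and contributes $b(-x)$. Near the real axis, $\Xi_\lambda$ is therefore the right hand side of (3.6) plus $b(x)+b(-x)$. This is even, so its possible simple pole at $x=0$ is absent.

We conclude that $\Xi_\lambda$ is an even meromorphic function, equal to $[\Delta(x)+B(-x)]$ for $\operatorname{Im}x>\operatorname{Im}h$. In the strip $|\operatorname{Im}x|<R/2$,

$$
\Xi_\lambda(x)=-\frac{\omega(0)\,[1]_\lambda}{4h}\left(\frac1{x-h}-\frac1{x+h}\right)+\text{holomorphic}.
\tag{3.7}
$$

### 3.2 Cancellation of the poles

Because $\Delta$ is even, it drops out of $Y(2h-x)/Y(x-2h)$ and $Y(x)/Y(-x)$. The last terms of (3.1) and (3.2) are $Y_\lambda(x)B(x)$ and $Y_\lambda(x)B(-x)$. Both expressions are thus restrictions of the single function

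$$
\mathcal X(x)=\frac1Z\sum_\lambda z_\lambda\left(Y_\lambda(x)\,\Xi_\lambda(x)-\mu(x-h)\frac{Y_\lambda(2h-x)}{Y_\lambda(x-2h)}\,[1]_\lambda\right).
\tag{3.8}
$$

We locate its poles in three regions.

*The strip $|\operatorname{Im}x|<R/2$.* Recall that $\omega(0)=qM(0)/Y_\lambda(-h)$. At $x=h$ the two terms in the bracket have residues $\mp\omega(0)Y_\lambda(h)[1]_\lambda/4h$, which cancel. At $x=-h$ the first term has residue $qM(0)[1]_\lambda/4h$. At $x=2h$ the second has residue $-qM(h)[1]_\lambda/4h$. Summing over $\lambda$ gives the polar part of (3.3).

*Above the strip.* The last term of (3.2) is regular. The first term for $\lambda+\square$ has a pole at $x=\phi_\square+h$. By (2.9), its weighted residue equals that of $\mu(x-h)Y(2h-x)/Y(x-2h)$ for $\lambda$, at fixed $t_j$ and $\chi$. All poles of the first two terms cancel in this way.

*Below the strip.* The first term of (3.1) is regular. With $x'=2h-x$, the other two are

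$$
-\frac{\mu(x-h)}{Y(-x')}\left[Y(x')-\frac{\mu(x'-h)}{S(2x'-h)}\,\frac{Y(2h-x')}{Y(x'-2h)}\right].
$$

This is the previous combination multiplied by $1/Y(-x')$. When a box is added at $\phi_\square=x'-h$, that factor changes by $1/S(2x'-h)$, which is the extra factor in the second term. The poles again cancel.

Finally, each order of $\mathcal X$ is rational in $x$, and (3.1) is $O(x^N)$ as $x\to-i\infty$ because $N_f\le N+2$. This proves (3.3).

### 3.3 The limit $\epsilon_1\to0$

The pair integrals are pinched at $t=0$ as $\epsilon_1\to0$, so the existence of the limit needs an argument. We keep $\epsilon_2=\epsilon$ fixed, with $a_u-a_v\notin\epsilon\mathbb Z$ for $u\neq v$, and multiply $M$ by a source

$$
g(\phi)=\prod_j\Big(1+\frac{s_j}{\zeta_j-\phi}\Big),\qquad |\operatorname{Im}\zeta_j|>R,\quad \zeta_j\notin a_u+\epsilon(\mathbb Z+\tfrac12).
\tag{3.9}
$$

The analysis above is unchanged, except that $\mathcal X$ may have further poles at $\pm\zeta_j\pm h$. Set

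$$
F[g]=\epsilon_1\ln Z[g]=\sum_kF_k[g]\,q^k,\qquad
\rho(\zeta)=\partial_sF\Big[g\,\Big(1+\frac s{\zeta-\phi}\Big)\Big]_{s=0}=\epsilon_1\Big\langle\sum_I\frac1{\zeta-\phi_I}\Big\rangle .
$$

As $\zeta\to-i\infty$, $\rho$ stays bounded and (Appendix A)

$$
-\zeta^2\rho'(\zeta)\to q\,\partial_qF .
\tag{3.10}
$$

We first record three observations.

**(a)** $F_k$ is polynomial in the $s_j$, and its denominator is a product of linear forms in the other parameters. It is holomorphic on the domain (3.9) for small $\epsilon_1$ with $\operatorname{Im}\epsilon_1>0$. No factor of the denominator other than $\epsilon_1$ can then vanish at $\epsilon_1=0$, since it would also vanish at nearby points of the domain. So $F_k$ has a Laurent expansion in $\epsilon_1$ with holomorphic coefficients.

**(b)** The order of the pole in $\epsilon_1$ is bounded independently of $g$. Indeed, $F_k$ has degree at most $k$ in the residues of $g$, so it is determined by sources with at most $k$ poles.

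**(c)** If $r$ is rational, the residues of $r(x-\frac\epsilon2)-r(x+\frac\epsilon2)$ sum to zero on every lattice $a+\epsilon\mathbb Z$. If this difference equals $X/P$ with $X$ a polynomial, then $X(a_u)=0$ for all $u$. If the difference also vanishes at infinity, then $X=0$.

An insertion of $Y(x)^{\pm1}$ is a change of source, because

$$
S(x-\phi)=\Big(1+\frac{\epsilon_1}{x-h-\phi}\Big)\Big(1-\frac{\epsilon_1}{x+h-\phi}\Big),
$$

and $1/S$ has the same form with $h$ replaced by $\epsilon_1-h$. For $x_i$ far from the real axis and $n_i=\pm1$,

$$
\Big\langle\prod_iY(x_i)^{n_i}\Big\rangle=\prod_iP(x_i)^{n_i}\,\exp\frac{F\big[g\prod_iS(x_i-\phi)^{n_i}\big]-F[g]}{\epsilon_1}.
\tag{3.11}
$$

The added factors have strengths $s=\pm\epsilon_1$. If the $F_l$ are regular at $\epsilon_1=0$ for $l<k$, then (3.11) is regular below order $q^k$, and to that order its limit is

$$
\prod_i\Big[P(x_i)\,e^{\rho(x_i-\epsilon/2)-\rho(x_i+\epsilon/2)}\Big]^{n_i}.
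\tag{3.12}
$$

We now show by induction that $F_k$ is regular too. Suppose it is not. Let $p\ge1$ be the largest pole order over all sources, and let $V[g]$ be the coefficient of $\epsilon_1^{-p}$. Let $r_+$ and $r_-$ be the corresponding coefficients of $\rho$ in the upper and lower half planes.

In (3.1) and (3.2), every term except $\langle Y(x)\rangle$ carries an explicit power of $q$, and so is regular at order $q^k$. By (3.11), the coefficient of $q^k\epsilon_1^{-p}$ in $\mathcal X$ is a rational function $X$ obeying

$$
X(x)=P(x)\big[r_\pm(x-\tfrac\epsilon2)-r_\pm(x+\tfrac\epsilon2)\big]
\tag{3.13}
$$

for both signs.

Take generic $\zeta_j$ with $|\operatorname{Im}\zeta_j|>2R$. The explicit polar part of $\mathcal X$ is regular in $\epsilon_1$, so $X$ can have poles only at $\pm\zeta_j\pm\frac\epsilon2$. By (a), the right hand side of (3.13) is holomorphic at each of these points for the appropriate sign. Hence $X$ is a polynomial, and (c) gives $X=0$.

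Then $r_-$ is periodic and rational, hence constant, and (3.10) gives $kV[g]=0$. This holds on an open set of sources, so $V$ vanishes identically, a contradiction.

The limit $\epsilon_1\to0$ therefore exists to all orders, and correlators factorize as in (3.12).

### 3.4 Chiral correlators

From now on $g=1$, $\epsilon_1=0$ and $h=\epsilon/2$. For $x$ far below the real axis, define

$$
y(x)=\langle Y(x)\rangle=P(x)\,e^{\rho(x-\epsilon/2)-\rho(x+\epsilon/2)},\qquad \tilde y(x)=\langle Y(-x)\rangle ,
\tag{3.14}
$$

and continue each order in $q$ as a rational function. The factorized form of $S$ gives $\langle\partial_x\ln Y\rangle=\partial_x\ln y$. Using also (3.10) and $\mathcal F=-\epsilon F$, we find

$$
\boxed{\Big\langle\operatorname{tr}\frac1{x-\Phi}\Big\rangle=\partial_x\ln y(x),\qquad
\langle\operatorname{tr}\Phi^2\rangle=\sum_ua_u^2+2q\,\partial_q\mathcal F}
\tag{3.15}
$$

The second equation is the Matone relation [23]. Applying (c) to $\ln(y/P)$ gives the periods

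$$
\boxed{a_u=\sum_{n\in\mathbb Z}\operatorname*{Res}_{x=a_u+n\epsilon}x\,\partial_x\ln y(x)}
\tag{3.16}
$$

where the sum is finite at each order. The deformed SW differential is thus $x\,d\ln y$, and $1/y$ plays the role of the function $w$ of [6].

## 4 $SU(N)$ plus antisymmetric matter

### 4.1 Deformed SW differential

Put $\nu(x)=\mu(x-\epsilon/2)$. In the limit, $\beta(x)=\nu(x)\nu(\epsilon-x)$, and (3.3) becomes (1.2). By factorization, (3.1) at $x$ and (3.2) at $\epsilon-x$ read

$$
\mathcal X(x)=y(x)-\frac{\nu(x)}{y(x-\epsilon)}\left[\tilde y(x-\epsilon)-\nu(\epsilon-x)\frac{y(x)}{\tilde y(x)}\right],
$$

$$
\mathcal X(\epsilon-x)=\left[\tilde y(x-\epsilon)-\nu(\epsilon-x)\frac{y(x)}{\tilde y(x)}\right]+\frac{\nu(x-\epsilon)\nu(2\epsilon-x)}{y(x-2\epsilon)}.
$$

The same bracket appears in both equations. Eliminating it gives

$$
\boxed{y(x)=\mathcal X(x)+\frac{\nu(x)\,\mathcal X(\epsilon-x)}{y(x-\epsilon)}-\frac{\nu(x)\,\nu(x-\epsilon)\,\nu(2\epsilon-x)}{y(x-\epsilon)\,y(x-2\epsilon)}}
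\tag{4.1}
$$

This equation solves the theory. Write $T=\sum_kT_kq^k$ with $T_0=P$. At order $q^k$, (4.1) gives

$$
\big[\ln(y/P)\big]_k=\frac{T_k}P+\text{a rational function fixed by lower orders}.
\tag{4.2}
$$

The periods (3.16) fix the $N$ values $T_k(a_u)$, and the condition $y/x^N\to1$ fixes the coefficient of $x^N$. So $T$ and $y$ are unique, and (3.15) gives the correlators and the prepotential.

The leading coefficient of $T$ is $c_0=1-\varsigma+\varsigma^2$, where $\varsigma=(-1)^N\lim_{x\to\infty}\nu(x)/x^N$. It differs from $1$ only in the conformal case.

The recursion also controls the dependence on the tensor mass. Consider a hyperplane in the space of the $a_u$, not of the form $a_u-a_v\in\epsilon\mathbb Z$, and suppose the lower orders are regular along it. By (4.2), the most singular part of $[\ln(y/P)]_k$ there is $X/P$ with $\deg X<N$. By (3.14) it is also a difference of the type considered in (c), so $X=0$.

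By induction, $T_k$ and $\mathcal F_k$ have poles in the $a_u$ only at $a_u-a_v\in\epsilon\mathbb Z$. In particular they are polynomials in $m$. Convergence of the series is proved in Appendix B.

### 4.2 Quantizing the SW curve

Define

$$
\Psi(x)=e^{-\rho(x+\epsilon/2)}\prod_u\epsilon^{x/\epsilon}\,\Gamma\Big(1+\frac{x-a_u}\epsilon\Big).
$$

By (3.14), $y(x)=\Psi(x)/\Psi(x-\epsilon)$. Multiplying (4.1) by $\Psi(x-\epsilon)$ gives the linear equation (1.1), with $\hat x=x$ and $\hat z=\epsilon\partial_x$.

At $\epsilon=0$ it becomes

$$
y^3-\mathcal X(x)\,y^2-\nu(x)\mathcal X(-x)\,y+\nu(x)^2\nu(-x)=0,
\tag{4.3}
$$

$$
\nu=\frac{qM(x)}{4x^2},\qquad \mathcal X=T-\frac q4\left[\frac{3M(0)}{x^2}+\frac{M'(0)}x\right].
$$

This is the curve of [14], in the form given in [16]. There the principal part at $x=0$ is prescribed by the orientifold geometry, while here it follows from the instanton integral. At finite $\epsilon$ the double pole splits into simple poles at $\epsilon$ and $-\epsilon/2$. The coefficient $3$ is their distance in units of $\epsilon/2$.

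## 5 $SU(N)$ plus symmetric matter

Make the replacement (2.4), with $N_f\le N-2$. The new polynomial vanishes at $0$ and at $h$. There is therefore no frozen instanton, and the poles at $t=\pm\epsilon_{1,2}/2$ in (2.7) cancel. The pairs themselves remain. The polar part of (3.3) also disappears. Thus, for all $\epsilon_1,\epsilon_2$, the averages (3.1) and (3.2) with $\mu=\mu_{\rm sym}$ equal one polynomial $T(x)$.

Sections 3.3, 3.4 and 4.1 apply without change, and $\nu$ is now given by (1.3). The non commutative curve is

$$
\boxed{\Psi(x)-T(x)\Psi(x-\epsilon)-\nu(x)T(\epsilon-x)\Psi(x-2\epsilon)+\nu(x)\nu(x-\epsilon)\nu(2\epsilon-x)\Psi(x-3\epsilon)=0}
\tag{5.1}
$$

The correlators and the prepotential again follow from (3.15) and (3.16). At $\epsilon=0$ one finds the cubic (4.3) with $\mathcal X=T$ and $\nu=4qx^2M(x)$. Up to the normalization of $q$, this is the curve of [14,15].

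## Appendix A. The integrals over pairs

Our insertions are products over the instantons. Each average (2.7) that we use is therefore a combination of series

$$
\mathcal I[f]=\sum_n\frac1{n!}\int\prod_j\frac{dt_j}{2\pi i}f(t_j)\prod_{i<j}K(t_i-t_j)K(t_i+t_j),
$$

where $f$ is even, rational, of order $q^2$, and has no real poles.

For $N_f\le N+1$ we have $f=O(t^{-2})$, and the integrals converge absolutely. Integrating by residues, one variable at a time, gives a rational function of the parameters whose denominator is a product of linear forms. Equation (3.10) follows by dominated convergence, since $q\,\partial_q\ln Z$ is the mean instanton number.

For $N_f=N+2$ we have $f=f_\infty+O(t^{-2})$, with the same constant $f_\infty$ for all diagrams, sectors and insertions. We then use a cluster expansion, as applied to instanton integrals in [22].

Let $U_n$ be the sum over connected graphs on $n$ vertices with links $K(t_i-t_j)K(t_i+t_j)-1$. Each link is bounded, and is integrable in one variable uniformly in the other. Choosing a spanning tree in each graph shows that

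$$
C_n(t_1)=f(t_1)\int\prod_{j\ge2}\frac{dt_j}{2\pi i}f(t_j)\;U_n
$$

is bounded. It is also even and rational, so $C_n(t)=C_n(\infty)+O(t^{-2})$. We define

$$
\ln\mathcal I[f]=\sum_{n\ge1}\frac1{n!}\int\frac{dt}{2\pi i}\big(C_n(t)-C_n(\infty)\big).
\tag{A.1}
$$

This amounts to doing the last integral by residues in the upper half plane, and it has the same rationality property.

For two functions with the same $f_\infty$, the difference of the logarithms is an absolutely convergent cluster integral. Ratios of averages are therefore the limits of the same ratios computed with a cutoff $|t_j|<\Lambda$.

We derive (3.6) with this cutoff and subtract its value at a fixed point $x_0$. The kernel then decays as $\xi^{-3}$. Moreover $b(\xi)/[1]$ is bounded on $\Gamma$, uniformly in $\Lambda$, because the insertion changes $f$ by a bounded function of bounded $L^1$ norm. Letting $\Lambda\to\infty$ gives (3.6) with the subtracted kernel, up to a term independent of $x$. This is all that section 3.1 uses.

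Finally, the pairs contribute to $\rho(\zeta)$ through the integrals of $C_n(t)$ against $(\zeta-t)^{-1}+(\zeta+t)^{-1}$. The part $C_n(\infty)$ gives a constant, which drops out of $\rho'$. The remainder reproduces $q\,\partial_q$ of (A.1), so (3.10) holds in this case too.

## Appendix B. Convergence of the instanton series

Take generic $a_u$, and draw small disjoint discs $D_{u,n}$ of equal radius around the points $a_u+n\epsilon$, avoiding $\frac\epsilon2\mathbb Z$. The union $\Omega$ of their boundaries is invariant under shifts by $\epsilon$. On $\Omega$ we have $|P(x)|\ge c(1+|x|)^N$ and $|\nu(x)|\le C|q|(1+|x|)^N$.

Write $T=c_0\prod_u(x-e_u)$ and regard the $e_u$ as independent parameters. For $(q,e)$ near $(0,a)$, (4.1) is a contraction for $y/P$ in a neighbourhood of $1$ in the space of bounded continuous functions on $\Omega$. Its solution is holomorphic in $(q,e)$. Hence the integrals

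$$
\Pi_{u,n}=\oint_{\partial D_{u,n}}\frac{dx}{2\pi i}\,\ln\frac yP
$$

are holomorphic and uniformly bounded for $|q|\le q_0$, for some $q_0>0$.

In (4.1), each shift of the argument of $y$ by $\epsilon$ costs at least one power of $q$. The coefficient of $q^k$ in $\ln(y/P)$ is therefore regular in $D_{u,n}$ unless $0\le n\le k$. So $\Pi_{u,n}=0$ for $n<0$, and the Schwarz lemma gives $|\Pi_{u,n}|\le C|q/q_0|^n$ for $n\ge0$.

The sum $\Pi_u=\sum_n\Pi_{u,n}$ is thus holomorphic, and it equals $a_u-e_u$ at $q=0$. The period conditions are $\Pi_u=0$. By the implicit function theorem they have a holomorphic solution $e_u(q)$, which by uniqueness is the formal solution of section 4.1.

In the large $x$ expansion of (4.1), each coefficient of $y$ is fixed by a linear equation whose leading factor is $1+O(q)$. These coefficients are therefore holomorphic in $(q,e)$. By (3.15), $\mathcal F$ and each chiral correlator converge near $q=0$.

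## Appendix C. Testing the deformed SW differentials

### C.1 One instanton

Let $J(\phi)$ be the $k=1$ integrand of (2.2) divided by $\kappa q$. Let $r_u$ and $r_0$ be its residues at $a_u+h$ and $0$. Direct integration gives

$$
\mathcal F_1=-2h\Big(\sum_ur_u+r_0\Big)=-2h\sum_u\frac{M(a_u+h)\,P(-a_u)}{4a_u(a_u+h)\,P'(a_u)P(a_u+2h)}+\frac{M(0)}{2P(-h)}.
\tag{C.1}
$$

The first term comes from the Young diagrams and has poles at $a_u=-h$. The frozen instanton cancels them.

On the other hand, (4.1) gives $y_1/P=\mathcal X_1/P+J(x-h)$ at order $q$. The poles at $x=2h$ cancel between the two terms. Imposing (3.16) leaves

$$
\frac{y_1}P=\sum_ur_u\Big(\frac1{x-a_u-2h}-\frac1{x-a_u}\Big)+r_0\Big(\frac1{x-h}-\frac1{x+h}\Big).
$$

By (3.15) the coefficient of $x^{-2}$ is $-\mathcal F_1$, in agreement with (C.1).

### C.2 Low ranks

For $N=1$ the antisymmetric tensor is absent. With $M=1$, the coefficient of $1/x$ in (3.1) is $\sigma\,q\,\partial_q\ln Z$, while in (3.3) it vanishes. So $Z=1$ to all orders and for all $\epsilon_1,\epsilon_2$, as it should be. The diagrams, the pairs and the frozen instanton cancel one another.

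For $N=2$ the antisymmetric tensor is a singlet. Take $M=1$ and let $m\to\infty$ with $x-m/2$ fixed. Then $\nu(x)\mathcal X(\epsilon-x)\to q$, while the polar part of $\mathcal X$ and the last term of (4.1) vanish. The recursion tends to that of

$$
y(x)=T(x)+\frac q{y(x-\epsilon)},
$$

which is the pure $SU(2)$ equation of [5,6]. In both theories $\langle\operatorname{tr}\Phi^2\rangle=\sum_ue_u^2$. Each $\mathcal F_k$ is a polynomial in $m$ with a finite limit, so it is independent of $m$. The cubic curve therefore reproduces the pure $SU(2)$ prepotential to all orders.

For $N=2$ the symmetric tensor is the adjoint. With $\hat a_{1,2}=\pm a$, the $k=1$ integral gives

$$
\mathcal F_1=-\frac{2m(m-\epsilon_1)(m-\epsilon_2)(m-2h)}{4a^2-4h^2}+\text{terms independent of }a.
$$

This agrees with the one-instanton integral for adjoint matter in [6], after $m\to-m$.

## References

[1] N. Seiberg and E. Witten, hep-th/9407087; hep-th/9408099.

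[2] N. Nekrasov, *Seiberg–Witten prepotential from instanton counting*, hep-th/0206161.

[3] N. Nekrasov and A. Okounkov, *Seiberg–Witten theory and random partitions*, hep-th/0306238.

[4] N. Nekrasov and S. Shatashvili, *Quantization of integrable systems and four dimensional gauge theories*, arXiv:0908.4052.

[5] R. Poghossian, *Deforming SW curve*, arXiv:1006.4822.

[6] F. Fucito, J. F. Morales, R. Poghossian and D. Ricci Pacifici, *Gauge theories on Ω-backgrounds from non commutative Seiberg–Witten curves*, arXiv:1103.4495.

[7] F. Fucito, J. F. Morales and D. Ricci Pacifici, *Deformed Seiberg–Witten curves for ADE quivers*, arXiv:1210.3580.

[8] N. Nekrasov, V. Pestun and S. Shatashvili, *Quantum geometry and quiver gauge theories*, arXiv:1312.6689.

[9] A. Grekov and N. Nekrasov, arXiv:2310.04571; arXiv:2411.17144.

[10] N. Nekrasov, *BPS/CFT correspondence: non-perturbative Dyson–Schwinger equations and qq-characters*, arXiv:1512.05388.

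[11] N. Haouzi and J. Oh, *On the quantization of Seiberg–Witten geometry*, arXiv:2004.00654.

[12] S. Nawata, K. Zhang and R.-D. Zhu, *ABCD of qq-characters*, arXiv:2302.00525.

[13] M. Kim, S.-S. Kim and X. Wang, *Quantum curves of 6d SCFTs on a −3 curve*, arXiv:2610.40203.

[14] K. Landsteiner and E. Lopez, hep-th/9708118; K. Landsteiner, E. Lopez and D. A. Lowe, hep-th/9805158.

[15] S. Shadchin, *Cubic curves from instanton counting*, hep-th/0511132.

[16] X. Cai, J. Chen and X. Zhang, *Seiberg–Witten geometry of linear quiver gauge theories with antisymmetric matter*, arXiv:2612.44316.

[17] M. Mariño and N. Wyllard, *A note on instanton counting for N=2 gauge theories with classical gauge groups*, hep-th/0404125.

[18] C. Hwang, J. Kim, S. Kim and J. Park, *General instanton counting and 5d SCFT*, arXiv:1406.6793.

[19] Y. Chen, J. Jiang, S. Nawata and Y. Shao, *Instantons on Young diagrams with matters*, arXiv:2301.02342.

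[20] S.-S. Kim, X. Li, S. Nawata and F. Yagi, *Freezing and BPS jumping*, arXiv:2403.12525.

[21] N. Nekrasov and S. Shadchin, *ABCD of instantons*, hep-th/0404225.

[22] J.-E. Bourgine, arXiv:1310.3566; C. Meneghelli and G. Yang, arXiv:1312.4537.

[23] M. Matone, *Instantons and recursion relations in N=2 SUSY gauge theory*, hep-th/9506102.
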